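\documentclass[12pt,a4paper]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{parskip,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\BB}{\mathfrak{B}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Size}[1]{\left|#1\right|}
\newcommand{\Span}[1]{\langle #1\rangle}
\renewcommand{\emptyset}{\varnothing}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\codim}{codim}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
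\newtheorem{Corollary}[equation]{Corollary}
\newtheorem*{ConjA}{Conjecture A}
\newtheorem*{ConjC}{Conjecture C}
\theoremstyle{definition}
\newtheorem{Remark}[equation]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title[The Lehrer-Solomon Conjecture]{A Proof of the Lehrer-Solomon Conjecture\\ and of its Refinement for the Descent Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Refining a conjecture of Lehrer and Solomon, Douglass, Pfeiffer and R\"ohrle
predicted matching decompositions of the group algebra and the Orlik-Solomon
algebra of a finite Coxeter group into modules induced from linear characters of
centralizers. We prove their conjecture, in its strongest relative form, for all
finite Coxeter groups. The linear characters are given in all types by one
formula in terms of the action on roots, and the exceptional groups are treated
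without a computer. As an application, we extend to all finite Coxeter groups
the Gessel-Reutenauer formula for the number of permutations with given cycle
type and descent set.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $(W,S)$ be a finite Coxeter system, acting on a Euclidean space $V$ of
dimension $\Size{S}$. The cohomology of the complement of its complexified
reflecting hyperplanes is the Orlik-Solomon algebra $A(W)=\bigoplus_i A^i$.
Lehrer and Solomon~\cite[1.6]{LS} conjectured that $A^i$ is a sum of modules
induced from linear characters of centralizers, with one summand for each
conjugacy class of elements $w$ such that $\codim\Fix(w)=i$. Douglass, Pfeiffer
and R\"ohrle~\cite{DPR1,DPR2} linked this to the regular representation. Write
$\rho_W$ for the regular character, $\omega_W$ for the character of $A(W)$,
$\epsilon$ for the sign character, and $\alpha_w$ for the determinant of
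$C_W(w)$ on $\Fix(w)$. Let $\KK$ contain one element from each conjugacy class.

\begin{ConjA}
There are linear characters $\varphi_w$ of $C_W(w)$, for $w\in\KK$, with
\[
\rho_W=\sum_{w\in\KK}\Ind_{C_W(w)}^W\varphi_w,\qquad
\omega_W=\sum_{w\in\KK}\Ind_{C_W(w)}^W(\varphi_w\epsilon\alpha_w).
\]
\end{ConjA}

The strongest conjecture in~\cite{DPR1} concerns one parabolic subgroup $W_L$,
$L\subseteq S$, at a time. Its normalizer acts on a component of $\C W$ defined
by the descent algebra, with character $\widetilde\Phi_L$, and on a component of
$A(W)$, with character $\widetilde\Psi_L$; see Sections~\ref{sec:descent}
and~\ref{sec:os}. Let $\CC_L$ contain one element from each cuspidal class of
$W_L$, and let $\alpha_L$ be the determinant of $N_W(W_L)$ on $\Fix(W_L)$.

\begin{ConjC}
There are linear characters $\varphi_w$ of $C_W(w)$, for $w\in\CC_L$, with
\[
\widetilde\Phi_L=\sum_{w\in\CC_L}\Ind_{C_W(w)}^{N_W(W_L)}\varphi_w,\qquad
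\widetilde\Psi_L=\sum_{w\in\CC_L}\Ind_{C_W(w)}^{N_W(W_L)}(\varphi_w\epsilon\alpha_L).
\]
\end{ConjC}

The case $L=S$ is the remaining conjecture of~\cite{DPR1}, Conjecture~B. Taken
for all $L$, Conjecture~C implies both Conjecture~A and the Lehrer-Solomon
conjecture.

Conjecture~C was proved in~\cite{DPR1} for $\Size{L}\le2$, and in~\cite{DPR2}
when all factors of $W_L$ have type $A$, building on~\cite{LS}. Bishop, Douglass,
Pfeiffer and R\"ohrle~\cite{BDPR1,BDPR2,BDPR3} verified it by computer for all
groups of rank at most $8$, and proposed characters for types $B_n$ and $D_n$ in
every rank. To our knowledge, both Conjecture~C and the Lehrer-Solomon conjecture
have remained open in these two series for $n\ge9$. In type $B$,
Douglass~\cite{Dou} decomposed $A^i$ using subgroups that need not be
centralizers. Decompositions of $\rho_W$ alone that do use centralizers, but with
other characters, are due to Douglass and Tomlin~\cite{DT} in type $B$, and to
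Adin, Heged\"us and Roichman~\cite{AHR} in type $B$ and in type $D_n$ for odd $n$.
Brauner~\cite{Bra} showed for every $W$ that $\widetilde\Phi_L$ and
$\widetilde\Psi_L\epsilon\alpha_L$ induce the same character of $W$.

In this paper we prove Conjecture~C in general, with characters that are defined
in the same way in all types. Put $\ee(a)=\exp(2\pi ia)$. Let $x,y$ be commuting
permutations of a finite set $\Omega$. Choose a base point $b_c$ in each cycle $c$
of $x$, write $y(b_c)=x^{a_c}(b_{y(c)})$, and set
\[
\tau_\Omega(x,y)=\prod_c\ee(a_c/\Size{c}).
\]
Then $\tau_\Omega(x,-)$ is the linear character familiar from type $A$.

Let $R\subseteq V$ be the root system of $W$, with all roots of length $1$, and
let $G=\Aut(R)$ be the group of isometries of $V$ that preserve $R$. It is the
semidirect product of $W$ with the group of automorphisms of the Coxeter diagram.
Suppose the order of $x\in G$ is a power of a prime $p$. We call a root $\alpha$
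\emph{balanced} for $x$ if its $\Span{x}$-orbit has length $q>1$ and
\[
\alpha+x^{q/p}\alpha+x^{2q/p}\alpha+\dots+x^{(p-1)q/p}\alpha=0 .
\]
For $p=2$ this says that $-\alpha$ lies in the orbit of $\alpha$. Let $R(x)$ be the
set of balanced roots. For arbitrary commuting $x,y\in G$, let $x_p$ be the $p$-part
of $x$, and define
\begin{equation}\label{eq:beta}
\beta(x,y)=\prod_{p\text{ prime}}\beta_p(x,y),\qquad
\beta_p(x,y)=\tau_{R(x_p)}(x_p,y).
\end{equation}

\begin{Theorem}\label{thm:main}
For every finite Coxeter group $W$ and every $L\subseteq S$, Conjecture~C holds
with $\varphi_w=\beta(w,-)$. Hence Conjectures A and B and the Lehrer-Solomon
conjecture hold for all finite Coxeter groups.
\end{Theorem}

We deduce this from the following identity, which includes diagram automorphisms.
For $g\in G$, let $\kappa_R(g)$ be the number of $g$-stable positive systems in $R$.

\begin{Theorem}\label{thm:sum}
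For every $g\in\Aut(R)$,
\begin{equation}\label{eq:sum}
\sum_{w\in C_W(g)}\beta(w,g)=\kappa_R(g).
\end{equation}
\end{Theorem}

The main observation is that $\beta$ is almost symmetric. If $w$ and $g$ can be
exchanged in~\eqref{eq:sum}, the left side becomes the sum of the values of a linear
character, and it is enough to decide whether that character is trivial. This settles
the dihedral and exceptional types, independently of~\cite{BDPR1,BDPR2,BDPR3}. For the
classical types we use generating functions. So although formula~\eqref{eq:beta} is
uniform, the proof does use the classification.

Sections~\ref{sec:descent} and~\ref{sec:os} characterize $\widetilde\Phi_L$ and
$\widetilde\Psi_L$ by a recursion. Section~\ref{sec:pairing} develops the properties
of $\beta$ and sets up an induction on the rank. The irreducible groups are treated in
Sections~\ref{sec:classical} and~\ref{sec:exceptional}, and the two theorems are proved
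in Section~\ref{sec:proof}. In Section~\ref{sec:GR} we show that the same characters
count the elements of a conjugacy class by descent set.

\section{Positive Systems and the Descent Algebra}\label{sec:descent}

The results of this section and the next are essentially known;
compare~\cite{Bra} and the theory of Lie elements of Aguiar and Mahajan~\cite{AM}.
We give proofs because we need them for the whole group $G$, which acts on $V$ from
the left.

A \emph{parabolic subsystem} $P$ is the intersection of $R$ with a subspace of $V$.
We write $V_P$ for its span and $W_P$ for its reflection group. For $J\subseteq S$,
the subsystem belonging to $W_J$ is $R_J$. Every $w\in W$ is \emph{cuspidal} in exactly
one $W_P$, meaning that $w\in W_P$ and $w$ fixes no nonzero vector of $V_P$. This
subsystem is $R_w=R\cap\Fix(w)^\perp$. If $g\in G$ stabilizes $P$, we regard it also
as an element of $\Aut(P)$.

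An element $g$ stabilizes a positive system if and only if $R\cap\Fix(g)^\perp$ is
empty. Since $W$ permutes the positive systems regularly,
\begin{equation}\label{eq:kappa}
\kappa_R(g)=\Size{C_W(g)}\quad\text{whenever }\kappa_R(g)\ne0 .
\end{equation}

For $J\subseteq S$, let $X_J=\{w\in W:\ell(sw)>\ell(w)\text{ for all }s\in J\}$ and
$x_J=\sum_{x\in X_J}x^{-1}$. The $x_J$ span Solomon's descent algebra $\Sigma(W)$.
The corresponding elements of $\Sigma(W_L)$ are written $x_J^L$. Following Bergeron,
Bergeron, Howlett and Taylor~\cite{BBHT}, define elements $e_L$ by
\[
x_K=\sum_{L\subseteq K}m_{KL}e_L,\qquad m_{KL}=\Size{\{x\in X_K:L^x\subseteq S\}}.
\]
The normalizer of $W_L$ is $W_L\rtimes N_L$, where $N_L=\{x\in X_L:L^x=L\}$.
We use the following facts from \cite[\S7]{BBHT} and \cite[\S\S3--4]{DPR2}.
\begin{itemize}
\item[(D1)] For $n\in N_L$ we have $x_Ln=x_L$ and $e_Ln=e_L$. Thus $e_L\C W_L$ is a
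right $N_W(W_L)$-module. Its character is $\widetilde\Phi_L$.
\item[(D2)] The element $e_L$ is a nonzero multiple of $x_Lf_L$, for an idempotent
$f_L\in\Sigma(W_L)$ such that $f_L-1$ lies in the span of the $x_J^L$ with
$J\subsetneq L$, and $f_Lx_J^L=0$ for all these $J$. (It is the top idempotent
of~\cite{BBHT} for the group $W_L$ and the weights $J\mapsto m_{LJ}$.)
\item[(D3)] $\rho_W=\sum_L\Ind_{N_W(W_L)}^W\widetilde\Phi_L$, where $L$ runs over the
subsets of $S$ up to conjugacy.
\end{itemize}

Let $M(R)$ be the permutation module of $G$ on the positive systems of $R$. For a
parabolic subsystem $P$, intersection with $P$ gives a linear map
$\pi_P\colon M(R)\to M(P)$. Put
\[
\Lie(R)=\bigcap_{P\ne R}\ker\pi_P ,
\]
and let $\lambda_R$ be the character of $G$ on $\Lie(R)$.

\begin{Lemma}\label{la:Phi}
We have $\widetilde\Phi_L(g)=\lambda_{R_L}(g)$ for all $g\in N_W(W_L)$.
\end{Lemma}

\begin{proof}
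Left multiplication by $x_L$ is injective on $\C W_L$. By (D1) and (D2), $f_L$ therefore
commutes with $N_L$, and $e_L\C W_L$ is isomorphic to $f_L\C W_L$, on which
$g=un\in W_LN_L$ acts by $a\mapsto n^{-1}aun$. The coefficient of $1$ in $ab$ is a
perfect pairing of $f_L\C W_L$ with $\C W_Lf_L$, and the adjoint of this map is
$b\mapsto unbn^{-1}$. Identify $\C W_L$ with $M(R_L)$ by $v\mapsto vR_L^+$. The adjoint
then becomes the natural action of $g$. By (D2),
\[
\C W_Lf_L=\{b\in\C W_L: bx_J^L=0\text{ for all }J\subsetneq L\}.
\]
For $v\in W_L$, the sum $vx_J^L$ has exactly one term in each coset $yW_J$ of $W_L$,
namely the one whose positive system agrees with $vR_L^+$ on $yR_J$. So the part of
$bx_J^L$ supported on $yW_J$ vanishes if and only if $\pi_{yR_J}(b)=0$. Every proper
parabolic subsystem of $R_L$ has the form $yR_J$. Hence $\C W_Lf_L=\Lie(R_L)$.
\end{proof}

In the following sums, $P$ runs over the $g$-stable parabolic subsystems of $R$,
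including $\emptyset$ and $R$.

\begin{Proposition}\label{pro:rec}
For all $g\in G$ we have $\sum_{P=gP}\lambda_P(g)=\kappa_R(g)$.
\end{Proposition}

\begin{proof}
Let $M_k$ be the intersection of the kernels of the $\pi_P$ with $\rk P<k$. Then
$M_0=M(R)$ and $M_k=0$ for $k>\rk R$. The maps $\pi_P$ induce $G$-equivariant injections
\[
M_k/M_{k+1}\longrightarrow\bigoplus_{\rk P=k}\Lie(P).
\]
By Lemma~\ref{la:Phi} and (D3), $\sum_P\dim\Lie(P)=\Size{W}=\dim M(R)$. So these
injections are isomorphisms, and the claim follows on taking traces.
\end{proof}

By induction on the rank, this recursion determines the functions $\lambda_R$.

\section{The Orlik-Solomon Algebra $A(W)$}\label{sec:os}

We recall some facts from~\cite[Ch.~3]{OT}. The algebra $A(W)$ has one generator $a_t$
of degree $1$ for each reflection $t$, and $G$ permutes the generators by conjugation.
There is a decomposition $A(W)=\bigoplus_PA_P$ over the parabolic subsystems, with
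$gA_P=A_{gP}$. Here $A_P\subseteq A^{\rk P}$ is a copy of the top degree component of
$A(W_P)$. The character of $N_W(W_L)$ on $A_{R_L}$ is $\widetilde\Psi_L$. It is
rational valued, so it does not depend on the side from which the group acts. If $R$ is
not empty, the $G$-equivariant derivation with $a_t\mapsto1$ makes $A(W)$ an exact complex.

The proof of the next result is an equivariant form of Zaslavsky's count of chambers.

\begin{Proposition}\label{pro:os}
For all $g\in G$ we have $\lambda_R(g)=\det(g)\tr(g,A_R)$. In particular,
$\widetilde\Psi_L=\widetilde\Phi_L\epsilon\alpha_L$ for all $L\subseteq S$.
\end{Proposition}

\begin{proof}
For a $g$-stable $P$, put $\mu_g(P)=(-1)^{\rk P}\tr(g,A_P)$. Exactness of $A(W_P)$ shows
that the sum of the $\mu_g(Q)$, over all $g$-stable $Q\subseteq P$, is $0$ if
$P\neq\emptyset$. It is $1$ if $P=\emptyset$. Apply this to $P=R\cap v^\perp$ for each
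$v\in U=\Fix(g)$. We find that
\[
\sum_{P=gP}\mu_g(P)\,1_{U\cap P^\perp}
\]
is the indicator function of the set of vectors in $U$ that are orthogonal to no root.
This set is a disjoint union of $\kappa_R(g)$ nonempty open convex subsets of $U$. Taking
Euler characteristics with compact support gives
\[
\kappa_R(g)=\sum_{P=gP}\mu_g(P)(-1)^{\dim U-\dim(U\cap P^\perp)}
=\sum_{P=gP}\det(g|_{V_P})\tr(g,A_P),
\]
because $\det(g|_{V_P})=(-1)^{\rk P-\dim(U\cap V_P)}$. This is the recursion of
Proposition~\ref{pro:rec}, so the first claim holds. The second follows from
Lemma~\ref{la:Phi}, since the determinant of $N_W(W_L)$ on the span of $R_L$ is
$\epsilon\alpha_L$.
\end{proof}

\section{The Pairing $\beta$ and the Inductive Strategy}\label{sec:pairing}

Replacing each base point $b_c$ by $x^{k_c}(b_c)$ changes $a_c$ into
$a_c+k_c-k_{y(c)}$. So $\tau_\Omega(x,y)$ does not depend on the base points. Moreover
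$a_c(yy')\equiv a_c(y')+a_{y'(c)}(y)$ modulo $\Size{c}$, so $\tau_\Omega(x,-)$ is a
homomorphism. Since $C_G(x)$ stabilizes each $R(x_p)$, the following statements are
immediate.

\begin{Lemma}\label{la:basic}
Let $x,y\in G$ commute.
\begin{enumerate}
\item $\beta(x,-)$ is a linear character of $C_G(x)$, and $\beta$ is invariant under
simultaneous conjugation.
\item The order of $\beta_p(x,y)$ divides that of $x_p$, and $\beta_p(x,y)=\beta(x_p,y_p)$.
\item If $k$ is prime to the order of $x$, then $\beta(x^k,y)^k=\beta(x,y)$.
\end{enumerate}
\end{Lemma}

By (i), if $H\le G$ and $K$ is the set of $H$-conjugates of $w$, then
\begin{equation}\label{eq:ind}
\bigl(\Ind_{C_H(w)}^H\beta(w,-)\bigr)(g)=\sum_{v\in K,\ vg=gv}\beta(v,g)\qquad(g\in H).
\end{equation}

\begin{Remark}
Suppose $w\in W$ is an involution. Then $R(w)=R_w$, and we can take the positive roots as
base points. So $\beta(w,g)$ is $-1$ raised to the number of positive roots in $R_w$ that $g$
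makes negative. This is the trivial extension of the sign character of $W_{R_w}$, the choice
that was observed to work in examples in \cite[\S2]{DPR2}.
\end{Remark}

Now let $x,y$ be commuting $p$-elements, and let $O$ be an orbit of $\Span{x,y}$ on $R$.
Denote by $\bar x,\bar y$ the permutations induced on $O$, and by $m=m_O$ the order of
$\Span{\bar x}\cap\Span{\bar y}$. There is a unit $j=j_O$ modulo $m$ such that
\[
\bar y^{\Size{\bar y}/m}=\bar x^{\,j\Size{\bar x}/m}.
\]
Call $O$ \emph{active} if $m_O>1$ and $O\subseteq R(x)$.

\begin{Lemma}\label{la:orbit}
Every active orbit lies in $R(y)$ as well, and
\[
\beta(x,y)=\prod_{O\text{ active}}\ee(j_O/m_O),\qquad
\beta(y,x)=\prod_{O\text{ active}}\ee(j_O^{-1}/m_O),
\]
where the inverse is taken modulo $m_O$. In particular, $\beta(x,y)=\beta(y,x)$ if $m_O$
divides $24$ for every active orbit.
\end{Lemma}

\begin{proof}
The abelian group $\Span{\bar x,\bar y}$ is regular on $O$. So $O$ contains $\Size{\bar y}/m$
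cycles of $x$, and $y$ permutes them cyclically. With base points $b,yb,y^2b,\dots$, we get
$\tau_O(x,y)=\ee(j/m)$. Exchanging $x$ and $y$ replaces $j$ by $j^{-1}$. If $m>1$, then
$\Span{\bar x}$ and $\Span{\bar y}$ have the same subgroup of order $p$. A root of $O$ is
balanced exactly when the sum of its images under this subgroup is zero. Hence
$O\subseteq R(x)$ if and only if $O\subseteq R(y)$. For the last statement, note that every
unit modulo a divisor of $24$ is its own inverse.
\end{proof}

We write $\beta^P$ for the pairing of a subsystem $P$.

\begin{Corollary}\label{cor:local}
Let $x,y\in G$ commute.
\begin{enumerate}
\item If $x$ or $y$ stabilizes a positive system, then $\beta(x,y)=1$.
\item If both stabilize a parabolic subsystem $P$ and one of them lies in $W_P$, then
$\beta(x,y)=\beta^P(x,y)$.
\item If $\Span{x,y}$ acts freely on $R$, then $\beta(x,y)$ and $\beta(y,x)$ have the same order.
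\item If $\Span{x,y}$ acts freely on $R$ and $R(x_p)=R$, then $\beta_p(x,y)=1$ if and only if
$y^{\Size{R}/\Size{x_p}}=1$.
\end{enumerate}
\end{Corollary}

\begin{proof}
If a root is balanced for $z$, then its $\Span{z}$-orbit has sum zero, so it is orthogonal
to $\Fix(z)$. Thus $R(z)$ is empty if $z$ stabilizes a positive system, and $R(z)\subseteq P$
if $z\in W_P$. Now (i) and (ii) follow from Lemma~\ref{la:orbit}, applied to $x_p$ and $y_p$
for each $p$. In (iii), all orbits of $\Span{x_p,y_p}$ have the same $m_O$ and $j_O$.

For (iv), let $H=\Span{x_p,y}$, $q=\Size{x_p}$ and $y^{\Size{H}/q}=x_p^a$. Each of the
$\nu=\Size{R}/\Size{H}$ orbits of $H$ contributes $\ee(a/q)$. So $\beta_p(x,y)=\ee(a\nu/q)$,
while $y^{\Size{R}/q}=x_p^{a\nu}$.
\end{proof}

For $g\in G$, let $\theta_R(g)$ be the sum of the $\beta(w,g)$ over the cuspidal elements
$w$ of $W$ that commute with $g$. If $w$ commutes with $g$, then $R_w$ is $g$-stable.
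Grouping terms by $R_w$ and using Corollary~\ref{cor:local}(ii), we obtain
\[
\sum_{w\in C_W(g)}\beta(w,g)=\sum_{P=gP}\theta_P(g).
\]
Comparison with Proposition~\ref{pro:rec} gives the following, by induction on the rank.

\begin{Lemma}\label{la:top}
Suppose Theorem~\ref{thm:sum} holds for all proper parabolic subsystems of $R$. Then
\eqref{eq:sum} holds for an element $g\in G$ if and only if $\theta_R(g)=\lambda_R(g)$.
\end{Lemma}

Say that $g$ is \emph{primitive} on $R$ if $R\neq\emptyset$, $\Fix(g)=0$, and the only
$g$-stable parabolic subsystems are $\emptyset$ and $R$.

\begin{Lemma}\label{la:prim}
Let $g\in G$.
\begin{enumerate}
\item If $\kappa_R(g)=0$, then $g$ is primitive on some $g$-stable parabolic subsystem $P$,
and $\kappa_P(g)=0$.
\item If $g$ is primitive on $R$, then $C_G(g)$ acts freely on $R$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (i), take a minimal nonempty $g$-stable parabolic subsystem of $R\cap\Fix(g)^\perp$.
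For (ii), let $h\in C_G(g)$. Then $R\cap\Fix(h)$ is $g$-stable, so it is empty unless $h=1$.
\end{proof}

\section{Coxeter Groups of Classical Type}\label{sec:classical}

Let $\BB_n$ be the group of signed permutations of an orthonormal basis
$\varepsilon_1,\dots,\varepsilon_n$, and let $E=\{\pm\varepsilon_1,\dots,\pm\varepsilon_n\}$.
We use the standard roots of types $A_{n-1}$, $B_n$ and $D_n$; rescaling them does not
affect $\beta$. In type $A_{n-1}$ we have $G=\pm\Sy_n$. In types $B_n$ with $n\ge3$ and
$D_n$ with $n\ge5$ we have $G=\BB_n$, and we assume these bounds on $n$ in this section.

Write $w\in\BB_n$ as a product of disjoint positive and negative cycles. For a cycle $c$ of
length $k$, let $E_c\subseteq E$ be the set of $2k$ vectors in its coordinates. The centralizer
of $w$ in $\BB_n$ is a direct product of groups $Z\wr\Sy_m$, one for each length and sign. If
$c$ is negative, then $Z=\Span{c}$ has order $2k$. If $c$ is positive, then
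$Z=\Span{c}\times\Span{r}$, where $r$ negates $E_c$ and fixes the rest of $E$. Let $s\in\Sy_m$
denote a transposition, exchanging $c$ with another cycle.

\begin{Lemma}\label{la:values}
Suppose $R$ has type $B_n$ or $D_n$. Let $w\in W$ and $\varphi=\beta(w,-)$. Let $c$ be a cycle
of $w$ of length $k=2^lk'$, with $k'$ odd.
\begin{enumerate}
\item If $c$ is positive, then $\varphi(c)$ has order $k$, $\varphi(r)=(-1)^{k-1}$ and
$\varphi(s)=1$.
\item If $c$ is negative, then $-\varphi(c)$ has order $k'$ in type $B$ and order $2k$ in
type $D$. In both types $\varphi(s)=-1$.
\end{enumerate}
In type $A_{n-1}$, the statements about $\varphi(c)$ and $\varphi(s)$ in \textup{(i)} also hold,
and $\varphi(-1)=(-1)^{n-1}$ if $w$ is an $n$-cycle.
\end{Lemma}

\begin{proof}
By Corollary~\ref{cor:local}(ii), we may compute in $R_w$. This is the orthogonal union of a
system of type $A_{k-1}$ for each positive $k$-cycle, and a system of type $B$ or $D$ on the
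coordinates of all the negative cycles.

(i) After conjugation, $c$ is an ordinary $k$-cycle. Let $p$ divide $k$, let $q$ be the $p$-part
of $k$, and let $z=c_p^{q/p}$. The balanced roots for $w_p$ in the factor $A_{k-1}$ are the
$k(p-1)$ roots $\varepsilon_i-z^t\varepsilon_i$ with $0<t<p$. They form $k(p-1)/q$ cycles of
length $q$. Hence
\begin{equation}\label{eq:pvalue}
\beta_p(w,c)=\ee\bigl(k(p-1)/q^2\bigr),
\end{equation}
which has order $q$. If $p=2$, then $r$ acts as $z$ on each of the $k'$ cycles. So $\varphi(r)=-1$
for even $k$, and clearly $\varphi(r)=1$ for odd $k$. The involution $s$ exchanges two factors of
$R_w$, and base points can be chosen to be permuted by $s$. Thus $\varphi(s)=1$. This also proves
the statements for type $A$.

(ii) First let $p$ be odd. No element of $E$ is sent to its negative by a power of $w_p$. So no
short root is balanced, and a root $a-b$ with $a,b\in E$ is balanced only if $a$ and $b$ lie in the
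same orbit of $w_p$. If $p\mid k$, the balanced roots that involve $E_c$ are therefore the
$a-z^ta$, with $a\in E_c$, $0<t<p$ and $z$ as above. Each is listed twice, so there are $k(p-1)$ of
them, and \eqref{eq:pvalue} holds again. If $p\nmid k$ then $\beta_p(w,c)=1$. Also
$\beta_p(w,s)=1$, as $s^2=1$.

Now let $x=w_2$ and $q=2^{l+1}$, so that $2k=k'q$. The orbits of $x$ on $E_c$ have length $q$, and
$x^{q/2}=-1$ on $E_c$. Hence all roots in the span of $E_c$ are balanced, with orbits of length $q$.
There are $2k^2$ of them in type $B$ and $2k(k-1)$ in type $D$. As $c_2$ acts on them as $x$, their
contribution to $\beta_2(w,c)=\beta(x,c_2)$ is
\[
\ee(2k^2/q^2)=-1,\qquad\text{respectively}\qquad \ee\bigl(2k(k-1)/q^2\bigr)=-\ee(-k'/q).
\]
No other orbit is active. Indeed, $c_2$ fixes the roots orthogonal to $E_c$. If $a+b$ is balanced,
with $a\in E_c$ and $b\notin E_c$, then one power of $x$ negates both $a$ and $b$, so the $x$-orbit
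of $b$ has length $q$. An equation $c_2^i(a+b)=x^j(a+b)$ then forces $x^jb=b$, so $q\mid j$ and
$m_O=1$. The claims about $\varphi(c)$ follow.

Finally, $s$ acts as $1$ or as $-1$ on every cycle of $x$ in $R(x)$ that it stabilizes. So
$\beta_2(w,s)=(-1)^\nu$, where $\nu$ counts the cycles on which $s$ acts as $-1$. The roots negated by
$s$ are the $2k$ roots $a-sa$, with $a\in E_c$. They are balanced and form $k'$ cycles. Thus
$\varphi(s)=-1$.
\end{proof}

We now use the standard calculus of cycle indices \cite[Ch.~I, App.~B]{Mac}; see~\cite{PS} for a
recent application to these arrangements. For $g\in\BB_n$, let $\mathbf m(g)$ be the monomial with a
factor $u_d$ for each positive $d$-cycle and a factor $v_d$ for each negative $d$-cycle. Both
variables have degree $d$. A class function $\chi$ is determined by its characteristic
\[
\ch\chi=\frac1{\Size{\BB_n}}\sum_{g\in\BB_n}\chi(g)\,\mathbf m(g).
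\]
The characteristic of a character induced from a subgroup is the same average, taken over the
subgroup. Induction from $\BB_m\times\BB_n$ corresponds to multiplication.

For a series $F$, let $F^{(j)}$ be obtained by substituting $u_{jd}$ for $u_d$ and $v_{jd}$ for
$v_d$. Suppose $F=\ch\Ind_Z^{\BB_k}\chi$ with $\chi$ linear. Let $F_{m,\pm}$ be the characteristic of
the character induced from the linear character of $Z\wr\Sy_m$ that is $\chi$ on each factor $Z$, and
is the trivial $(+)$ or the sign $(-)$ character on $\Sy_m$. Then
\[
\sum_{m\ge0}t^mF_{m,\pm}=\exp\sum_{j\ge1}(\pm1)^{j-1}\,t^jF^{(j)}/j .
\]
For any series $F$ without constant term, write $\Sym(F)$ and $\Alt(F)$ for the right side at $t=1$,
with the sign $+$ and $-$ respectively. With the sign $-$ and $t=-1$, it equals $\Sym(F)^{-1}$.

\begin{Proposition}\label{pro:BD}
Theorem~\ref{thm:sum} holds in type $B_n$ for $n\ge3$ and in type $D_n$ for $n\ge5$.
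\end{Proposition}

\begin{proof}
By~\eqref{eq:ind}, the left side of~\eqref{eq:sum} is the sum of the characters of $\BB_n$ induced
from the $\beta(w,-)$, where $w$ runs over $W$ up to $\BB_n$-conjugacy. We first compute
$\ch\Ind_Z^{\BB_k}\varphi$ for a single cycle $c$ of length $k=2^lk'$. Here $\mu$ is the M\"obius
function and $\phi$ is Euler's function.

Let $c$ be positive. A power $h$ of $c$ of order $d$ has $\mathbf m(h)=u_d^{k/d}$, and $\varphi$ sums
to $\mu(d)$ over these powers. If $d$ is even, then $\mathbf m(rh)=\mathbf m(h)$ and $\varphi(r)=-1$,
so the terms cancel. If $d$ is odd, then $\mathbf m(rh)=v_d^{k/d}$. The characteristic is therefore
\[
F_k=\frac1{2k}\sum_{d\mid k'}\mu(d)\Bigl(u_d^{k/d}-(-v_d)^{k/d}\Bigr).
\]
Let $c$ be negative, and write $\varphi(c)=-\zeta$. Then $(-1)^i\mathbf m(c^i)$ equals $u_d^{k/d}$ if
$c^i$ has odd order $d$, and $(-v_d)^{k/d}$ if $c^i$ has order $2d$. Consider the sum of the $\zeta^i$
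over the $c^i$ of order $2^ad$, with $d$ odd. In type $D$ it is $\mu(2^ad)$, so the characteristic is
$F_k$ again. In type $B$ it is $\phi(2^a)\mu(d)$, so the characteristic is
\[
F'_k=\frac1{2k}\sum_{d\mid k'}\mu(d)\Bigl(u_d^{k/d}+\sum_{i=0}^l2^i(-v_{2^id})^{k/(2^id)}\Bigr).
\]
Put $\xi_d=-\frac12\log(1-u_d)$ and $\eta_d=\frac12\log(1+v_d)$, and let
\[
f=\xi_1+\eta_1,\qquad f'=\xi_1-\sum_{i\ge0}\eta_{2^i}.
\]
Summing over $k$ gives
\[
F=\sum_kF_k=\sum_{d\text{ odd}}\frac{\mu(d)}d f^{(d)},\qquad
F'=\sum_kF'_k=\sum_{d\text{ odd}}\frac{\mu(d)}d f'^{(d)}.
\]
By M\"obius inversion, $\sum_{j\text{ odd}}F^{(j)}/j=f$. Hence
\[
\log\Sym(F)=f+\sum_{i\ge1}2^{-i}f^{(2^i)},\qquad
\log\Alt(F)=f-\sum_{i\ge1}2^{-i}f^{(2^i)},
\]
and likewise for $F'$ and $f'$.

In type $B$, Lemma~\ref{la:values} shows that the characteristic of the left side of~\eqref{eq:sum} is
the degree $n$ part of $\Sym(F)\Alt(F')$. In the logarithm of this product, $\xi_1$ has coefficient
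$2$, and the other $\xi_d$ cancel, as does $\eta_1$. For $i\ge1$, the coefficient of $\eta_{2^i}$ is
$2^{-i}-1+(2^{-1}+\dots+2^{-i})=0$. So the product is $(1-u_1)^{-1}$. Its degree $n$ part $u_1^n$ is the
characteristic of the regular character, which is $\kappa_R$.

In type $D$ the number of negative cycles is even, so we need the degree $n$ part of
\[
\Sym(F)\cdot\tfrac12\bigl(\Alt(F)+\Sym(F)^{-1}\bigr)=\tfrac12\bigl(\exp(2f)+1\bigr)
=\frac12\Bigl(\frac{1+v_1}{1-u_1}+1\Bigr).
\]
This is $\frac12(u_1^n+u_1^{n-1}v_1)$. It equals $\ch\kappa_R$, because the stabilizer in $\BB_n$ of a
positive system of $D_n$ is generated by a single sign change.
\end{proof}

\begin{Remark}
In type $B$, the values in Lemma~\ref{la:values} agree with those proposed in \cite[\S3.2]{BDPR3}, up
to the choice of primitive roots of unity. That choice does not affect the characters induced to
$N_W(W_L)$, since each cycle $c$ of $w$ is conjugate in $W_L$ to every generator of $\Span{c}$, by an
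element with support in $E_c$. So Theorem~\ref{thm:main} confirms that proposal in all ranks.
\end{Remark}

\begin{Proposition}\label{pro:A}
Suppose $R$ has type $A_{n-1}$, and that Theorem~\ref{thm:sum} holds for its proper parabolic
subsystems. Then it holds for $R$.
\end{Proposition}

\begin{proof}
For $g\in\Sy_n$ the identity is classical. With characteristics taken in $\Sy_n$, a $k$-cycle gives
$\frac1k\sum_{d\mid k}\mu(d)u_d^{k/d}$. These sum to $\sum_d2\mu(d)\xi_d/d$, and applying $\Sym$ yields
$(1-u_1)^{-1}$. So $\theta_R=\lambda_R$ on $\Sy_n$, by Lemma~\ref{la:top}. Replacing $g$ by $-g$
multiplies $\theta_R(g)$ by $(-1)^{n-1}$, by Lemma~\ref{la:values}. It multiplies $\lambda_R(g)$ by the
same sign, by Proposition~\ref{pro:os}, as $-1$ acts trivially on $A(W)$. Now apply Lemma~\ref{la:top}
again.
\end{proof}

\section{Dihedral and Exceptional Groups}\label{sec:exceptional}

Throughout this section, $R$ has type $I_2(h)$ with $h\ge3$, or one of the types in
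Table~\ref{tab:deg}. We include $D_4$ because of triality. For the data in the table,
see~\cite{Hum}. In type $I_2(h)$, the roots are the vertices of a regular $2h$-gon and $G$ is its
symmetry group.

\begin{table}[htbp]
\centering
$\begin{array}{c|lcc}
\hline
\text{type}&\text{degrees}&\Size{R}&G/W\\ \hline\hline
H_3&2,6,10&30&1\\
D_4&2,4,4,6&24&\Sy_3\\
F_4&2,6,8,12&48&\Sy_2\\
H_4&2,12,20,30&120&1\\
E_6&2,5,6,8,9,12&72&\Sy_2\\
E_7&2,6,8,10,12,14,18&126&1\\
E_8&2,8,12,14,18,20,24,30&240&1\\ \hline
\end{array}$
\medskip
\caption{The exceptional types and $D_4$.}\label{tab:deg}
\end{table}

\begin{Lemma}\label{la:orders}
For the types in Table~\ref{tab:deg}, every prime power that is the order of an element of $G$ divides
$8$, $9$, $5$ or $7$. Order $9$ occurs only in type $E$.
\end{Lemma}

\begin{proof}
An element of $W$ of prime power order $q$ has an eigenvalue of order $q$. Some basic invariant is nonzero
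on a corresponding eigenvector, so $q$ divides a degree. This proves the claim for $W$. In type $E_6$ we
have $G=\pm W$, and in type $D_4$ the group $G$ is the Weyl group of type $F_4$. It remains to exclude an
element $x\in G\setminus W$ of order $16$ in type $F_4$. Such an $x$ exchanges the two orbits of roots, so
$\sqrt2\,x$ is a rational $4\times4$ matrix in a crystallographic basis of simple roots. But it has an
eigenvalue $\sqrt2\,\zeta$ with $\zeta$ of order $16$, and this number has degree $8$ over $\Q$.
\end{proof}

\begin{Proposition}\label{pro:recip}
For commuting $x,y\in G$, the roots of unity $\beta(x,y)$ and $\beta(y,x)$ have the same order.
Consequently, for all $g\in G$,
\[
\sum_{w\in C_W(g)}\beta(w,g)=\sum_{w\in C_W(g)}\beta(g,w).
\]
\end{Proposition}

\begin{proof}
By Lemma~\ref{la:basic}(ii), we may assume that $x$ and $y$ are $p$-elements. We apply
Lemma~\ref{la:orbit}. In type $I_2(h)$, either $x$ and $y$ are both rotations and
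Corollary~\ref{cor:local}(iii) applies, or one is a reflection and all $m_O\le2$. For the other types,
Lemma~\ref{la:orders} shows that all $m_O$ divide $24$, except in the following two cases.

\emph{Case 1: $p=3$ and some active orbit has $m_O=9$.} Then $R$ has type $E$. Let $U$ be the kernel of
$1+x^3+x^6$ in the rational span of $R$. It is a vector space over $\Q(\ee(1/9))$, a field of degree $6$,
and so has dimension $1$ over that field. Every active orbit with $m_O=9$ therefore spans $U$, and
$y=x^{j_O}$ on $U$. So all these orbits, say $\nu$ in number, have the same $j_O=j$. The other active orbits
contribute the same cube root of unity $\zeta$ to both products. Thus
\[
\beta(x,y)=\zeta\,\ee(\nu j/9),\qquad \beta(y,x)=\zeta\,\ee(\nu j^{-1}/9).
\]
If $3\mid\nu$ these are equal, because $j\equiv j^{-1}\bmod3$. Otherwise both have order $9$.

\emph{Case 2: $p=5$ or $p=7$.} Let $H=\Span{x,y}$. If $\Size{H}\le p$, then all active orbits have the same
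$j_O$ and we are done. Otherwise, since $\Size{W}$ is the product of the degrees, $p=5$, the type is $E_8$ or
$H_4$, and $H$ is a Sylow subgroup, of order $25$.

Now $E_8$ has a subsystem $A_4\times A_4$, and $H_4$ has a subsystem $I_2(5)\times I_2(5)$. (If $H_4$ is
realized as the binary icosahedral group, the latter is a binary dihedral subgroup of order $20$.) By Sylow's
theorem, $H=H_1\times H_2$ and $V=U_1\oplus U_2$, where $U_1,U_2$ are the spans of the two factors of such a
subsystem. Here $H_i$ has no nonzero fixed vector in $U_i$ and is trivial on the other summand. The parabolic
subsystems $R\cap U_i$ are both of type $A_4$, or both of type $I_2(5)$, since no other parabolic subgroup of
the same rank has order divisible by $5$. So each consists of $\nu$ orbits of $H$, where $\nu=4$ or $\nu=2$.

An active orbit has length $5$, so it is fixed pointwise by a nontrivial element of $H$. Hence it lies in $U_1$
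or in $U_2$. If $U_i$ contains an active orbit, then $y=x^{j_i}$ on $U_i$ and all $\nu$ orbits in $U_i$ are
active. If this happens for at most one $i$, we are done. If it happens for both, then
\[
\beta(x,y)=\ee\bigl(\nu(j_1+j_2)/5\bigr),\qquad
\beta(y,x)=\ee\bigl(\nu(j_1+j_2)(j_1j_2)^{-1}/5\bigr),
\]
and these have the same order.

For the last claim, let $w\in C_W(g)$ have order $d$, and let $k$ run over the units modulo $d$. By
Lemma~\ref{la:basic}, $\beta(w^k,g)=\beta(w,g)^{k^{-1}}$ and $\beta(g,w^k)=\beta(g,w)^k$. Both run through the
primitive roots of unity of one and the same order, each equally often. So the two sums agree on the set of
generators of each cyclic subgroup of $C_W(g)$.
\end{proof}

\begin{Lemma}\label{la:primexc}
If $g$ is primitive on $R$, then $\beta(g,w)\ne1$ for some $w\in C_W(g)$.
\end{Lemma}

\begin{proof}
Let $d$ be the order of $g$. By Lemma~\ref{la:prim}(ii), $C_G(g)$ acts freely on $R$.

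In type $I_2(h)$, the element $g$ is a rotation and $d\ge3$. Choose $p$ such that $g_p$ has order $q\ge3$. Then
$R(g_p)=R$. If $w\in W$ is a rotation of order $h$, then $w^{2h/q}\ne1$. So $\beta_p(g,w)\ne1$ by
Corollary~\ref{cor:local}(iv).

Now assume that the rank is at least $3$. We claim that $\Fix(z)=0$ for every $z\in\Span{g}$ of prime order.
Otherwise $R\cap\Fix(z)^\perp$ is a proper $g$-stable parabolic subsystem, hence empty. Then $z$ stabilizes a
positive system and acts as a nontrivial diagram automorphism. In types $D_4$ and $E_6$ it fixes the root at the
branch node, contradicting freeness. In type $F_4$, the involution $z=g^{d/2}$ is not in $W$, so $d/2$ is odd.
Then $g^2$ is an element of odd order of $C_W(z)$, which is dihedral of order $16$. Thus $g=z$, contradicting
$\Fix(g)=0$. The claim follows.

Consequently $R(g_p)=R$ for all $p\mid d$, and all eigenvalues of $g$ have order $d$. So $g$ is annihilated by the
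$d$th cyclotomic polynomial, and the $g$-orbit of a root spans a subspace of dimension at most $\phi(d)$. By
primitivity this subspace is $V$. Hence
\begin{equation}\label{eq:phi}
\phi(d)\ge\rk R .
\end{equation}
Let $k\le3$ be the order of $g$ modulo $W$, and suppose that $\beta(g,g^k)=1$. By
Corollary~\ref{cor:local}(iv), $\Size{g_p}^2$ divides $k\Size{R}$ for all $p$. So $d^2$ divides $k\Size{R}$. By
Table~\ref{tab:deg}, either $d\in\{1,2,3,4,6\}$, or $d=12$ and the type is $E_6$. Both
contradict~\eqref{eq:phi}. Thus $w=g^k$ has the required property.
\end{proof}

\section{Conjectures A, B and C for All Finite Coxeter Groups}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
We use induction on the rank, the case $R=\emptyset$ being trivial. If $R$ is the orthogonal union of two
nonempty $g$-stable subsystems, then both sides of~\eqref{eq:sum} are products of the corresponding expressions
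for the two subsystems, and induction applies.

Suppose next that $g$ permutes $k>1$ irreducible components cyclically, and let $P$ be one of them. Restriction
to $P$ is a bijection from $C_W(g)$ to $C_{W_P}(g^k)$, and $\kappa_R(g)=\kappa_P(g^k)$. For $w\in C_W(g)$, choose
base points in $P$ and transport them to the other components by $g,\dots,g^{k-1}$. This shows that
$\beta(w,g)=\beta^P(w,g^k)$, and induction applies again.

So let $R$ be irreducible. By Propositions~\ref{pro:BD} and~\ref{pro:A}, we may assume that it is one of the
systems of Section~\ref{sec:exceptional}. If $\kappa_R(g)\ne0$, then \eqref{eq:sum} follows from
Corollary~\ref{cor:local}(i) and~\eqref{eq:kappa}. Let $\kappa_R(g)=0$. By Proposition~\ref{pro:recip}, it
suffices to show that the linear character $\beta(g,-)$ of $C_W(g)$ is nontrivial.

Choose $P$ as in Lemma~\ref{la:prim}(i). If $P=R$, apply Lemma~\ref{la:primexc}. Otherwise, by induction, the
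$\beta^P(w,g)$ for $w\in C_{W_P}(g)$ have sum $\kappa_P(g)=0$. So one of them differs from $1$. For this $w$ we
have $\beta(w,g)\ne1$ by Corollary~\ref{cor:local}(ii), and hence $\beta(g,w)\neq1$ by
Proposition~\ref{pro:recip}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $N=N_W(W_L)$ and $g\in N$. By Theorem~\ref{thm:sum}, Lemmas~\ref{la:Phi} and~\ref{la:top}, and
Corollary~\ref{cor:local}(ii),
\[
\widetilde\Phi_L(g)=\lambda_{R_L}(g)=\theta_{R_L}(g)=\sum_w\beta(w,g),
\]
where $w$ runs over the cuspidal elements of $W_L$ that commute with $g$. The centralizer in $W$ of such an element
stabilizes $R_w=R_L$, and so lies in $N$. By~\eqref{eq:ind}, $\widetilde\Phi_L$ is therefore the sum of the
characters $\Ind_{C_W(w)}^N\beta(w,-)$, over representatives $w$ of the $N$-classes of cuspidal elements of $W_L$.
These classes are the cuspidal classes of $W_L$, because $N=W_LC_W(w)$ by~\cite{KPR}. This proves the formula for
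$\widetilde\Phi_L$. The formula for $\widetilde\Psi_L$ follows from Proposition~\ref{pro:os}.

Now induce to $W$ and sum over the subsets $L$ of size $i$, up to conjugacy. Since $\alpha_L$ restricts to
$\alpha_w$, the character of $A^i$ is
\[
\sum_{w\in\KK,\ \codim\Fix(w)=i}\Ind_{C_W(w)}^W\bigl(\beta(w,-)\,\epsilon\,\alpha_w\bigr).
\]
This is the Lehrer-Solomon conjecture. Summing over all $i$ and using (D3) gives Conjecture~A.
\end{proof}

\section{Descent Sets in a Conjugacy Class}\label{sec:GR}

For a conjugacy class $K$ of $W$ and $w\in K$, put $\chi_K=\Ind_{C_W(w)}^W\beta(w,-)$. For symmetric groups these are
the higher Lie characters, and the theorem below is due to Gessel and Reutenauer~\cite{GR}. For general $W$, its sum
over all classes with conjugate subsystems $R_w$ is a form of the symmetry of the descent algebra proved by Blessenohl,
Hohlweg and Schocker~\cite{BHS}. We first show that the arguments of $\beta$ can be exchanged in~\eqref{eq:sum} in every
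type.

\begin{Corollary}\label{cor:dual}
For every root system $R$ and all $g\in G$, we have $\sum_{w\in C_W(g)}\beta(g,w)=\kappa_R(g)$.
\end{Corollary}

\begin{proof}
If $\kappa_R(g)\ne0$, use Corollary~\ref{cor:local}(i) and~\eqref{eq:kappa}. Otherwise choose $P$ as in
Lemma~\ref{la:prim}(i). By Theorem~\ref{thm:sum}, there is $w\in C_{W_P}(g)$ with $\beta^P(w,g)\ne1$. The group
$\Span{w,g}$ acts on $P$ through a group that acts freely, by Lemma~\ref{la:prim}(ii). So
$\beta(g,w)=\beta^P(g,w)\ne1$ by Corollary~\ref{cor:local}(ii) and (iii), and the sum vanishes.
\end{proof}

\begin{Theorem}\label{thm:GR}
Let $K$ be a conjugacy class of a finite Coxeter group $W$. For all $J\subseteq S$,
\[
\Size{K\cap X_J}=\bigl\langle\chi_K,\Ind_{W_J}^W1\bigr\rangle .
\]
Hence the number of elements of $K$ with descent set $D\subseteq S$ is the inner product of $\chi_K$ with
$\sum_{I\subseteq D}(-1)^{\Size{D\setminus I}}\Ind_{W_{S\setminus I}}^W1$.
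\end{Theorem}

\begin{proof}
Fix $w\in K$, of order $d$, and put $P=R_J$ and $Q=\bigcap_iw^iP$. This subsystem is familiar from the theory of
partial conjugation; see~\cite{He}. We claim that
\begin{equation}\label{eq:count}
\Size{\{u\in W_J:u^{-1}wu\in X_J\}}=\kappa_Q(w).
\end{equation}
The positive systems $C=uR^+$ with $u\in W_J$ are those that agree with $R^+$ outside $P$. The condition
$u^{-1}wu\in X_J$ says that $C\cap P=wC\cap P$. Suppose $C$ satisfies both conditions. Then $C\cap Q$ is $w$-stable.
For $\alpha\notin Q$, let $i\ge0$ be minimal with $w^{-i}\alpha\notin P$. Then $\alpha\in C$ if and only if
$w^{-i}\alpha\in R^+$. So $C$ is determined by $C\cap Q$.

Conversely, let a $w$-stable positive system of $Q$ be defined by a vector $v'$. Choose a dominant vector $v$ with
$R\cap v^\perp=P$. Let $C$ consist of the roots whose first nonzero inner product with $v,wv,\dots,w^{d-1}v,v'$ is
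positive. This is a positive system that satisfies both conditions and meets $Q$ in the given one. This
proves~\eqref{eq:count}.

Since $W_Q=\bigcap_iw^iW_Jw^{-i}$, we have $C_{W_J}(w)=C_{W_Q}(w)$. By Corollary~\ref{cor:dual} for $Q$ and
Corollary~\ref{cor:local}(ii), the number in~\eqref{eq:count} equals $\sum_{g\in C_{W_J}(w)}\beta(w,g)$. Summing over
$w\in K$ and using~\eqref{eq:ind}, we get
\[
\Size{W_J}\Size{K\cap X_J}=\sum_{g\in W_J}\chi_K(g).
\]
The first statement follows by Frobenius reciprocity, and the second by inclusion and exclusion.
\end{proof}

\end{document}
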